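\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage{times}
\usepackage[margin=3cm]{geometry}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\Fact}{\operatorname{Fact}}
\def\A{\mathbb{A}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{On ultra monochromatic factorizations and periodic words in subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A factorization of an infinite word is ultra monochromatic, relative to a finite coloring of the free semigroup $\A^+$, if all products of distinct blocks, taken in any order, have the same color. De Luca and Zamboni showed that, for $\A$ finite and for almost every $x\in\A^\omega$, each finite coloring gives such a factorization of some word in the subshift $\Omega(x)$. We prove, over any alphabet, that $x$ has this property if and only if $\Omega(x)$ contains a periodic word. In fact there is one explicit $2$-coloring of $\A^+$, independent of $x$, for which only periodic words have ultra monochromatic factorizations. Products of at most three blocks already force periodicity, and with three colors products of at most two blocks do. On the other hand, we prove that for every $x$ and every finite coloring some word in $\Omega(x)$ has a conditionally monochromatic factorization. This answers two questions of de Luca and Zamboni.
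\end{abstract}

\end{frontmatter}

\section{Introduction and preliminaries}

Throughout, the {\em alphabet} $\A$ is an arbitrary non-empty set, $\A^+$ is the semigroup of non-empty finite words over $\A$, and $\A^\omega$ is the set of right infinite words. We write $\Fact(x)$ for the set of non-empty factors of $x\in\A^\omega$. The {\em subshift generated by} $x$ is
\[\Omega(x)=\{y\in\A^\omega \mid \Fact(y)\subseteq\Fact(x)\}.\]
The words $u^\omega=uuu\cdots$ with $u\in\A^+$ are called {\em periodic}, and a word with a periodic suffix is {\em ultimately periodic}. A {\em finite coloring} of $\A^+$ is a map $\varphi$ from $\A^+$ to a finite set.

Let $V_0,V_1,V_2,\ldots$ be a sequence in $\A^+$, whose terms we call {\em blocks}. A {\em permuted product} of $k\geq1$ blocks is a word $V_{i_1}V_{i_2}\cdots V_{i_k}$ with pairwise distinct indices. It is {\em increasing} if $i_1<\cdots<i_k$, and {\em consecutive} if $i_{t+1}=i_t+1$ for $1\leq t<k$.

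\begin{defn}
Let $\varphi$ be a finite coloring of $\A^+$. A factorization $y=V_0V_1V_2\cdots$ of a word $y\in\A^\omega$ is
\begin{itemize}
\item $\varphi$-{\em super monochromatic} if $\varphi$ is constant on the increasing products;
\item $\varphi$-{\em ultra monochromatic} if $\varphi$ is constant on the permuted products;
\item $\varphi$-{\em conditionally monochromatic} if $\varphi$ is constant on the permuted products which belong to $\Fact(y)$.
\end{itemize}
\end{defn}

The last two notions are due to de Luca and Zamboni \cite{DZ}. The basic example is a periodic word $u^\omega$. Hindman's finite sums theorem \cite{H}, applied to $n\mapsto\varphi(u^n)$, gives it a $\varphi$-ultra monochromatic factorization for every $\varphi$ \cite[Theorem 4]{DZ}. The main result of \cite{DZ} follows from this: if $\A$ is finite, then for almost every $x$ in the Bernoulli measure and for every $\varphi$, some $y\in\Omega(x)$ has a $\varphi$-ultra monochromatic factorization \cite[Corollary 1]{DZ}.

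This conclusion does not hold for all $x$. It fails for Sturmian words avoiding $r$-th powers for some $r$ \cite[Proposition 3]{DZ}. Frid \cite{Fr} showed that it fails more generally for all non-periodic uniformly recurrent words of linear factor complexity. The following problems are Questions 3 and 4 of \cite{DZ}.

\begin{question}\label{q:ultra}
Must a uniformly recurrent word $x$ be periodic if, for every finite coloring $\varphi$, some word of $\Omega(x)$ has a $\varphi$-ultra monochromatic factorization?
\end{question}

\begin{question}\label{q:cond}
Given any $x$ and any finite coloring $\varphi$, does some word of $\Omega(x)$ have a $\varphi$-conditionally monochromatic factorization?
\end{question}

Both negative results quoted above use the coloring which records whether a word is a factor of $x$. That coloring cannot settle Question~\ref{q:ultra}.

\begin{example}
Put $V_0=0$ and $V_1=1$. For $n\geq1$ put $V_{n+1}=V_nP_1V_nP_2\cdots V_nP_rV_n$, where $P_1,\ldots,P_r$ are all the permuted products of $V_0,\ldots,V_n$. Let $x=\lim V_n$. Fix $n\geq1$. By induction on $m\geq n$, the word $V_m$ begins and ends with $V_n$ and consists of copies of $V_n$ separated by words of length at most $|V_0\cdots V_{n-1}|$. Hence $x$ is uniformly recurrent. It is not periodic, because $0V_n$ and $1V_n$ are factors of $x$ for all $n\geq2$. Yet $V_0V_1V_2\cdots$ lies in $\Omega(x)$, and all permuted products of its blocks are factors of $x$.
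\end{example}

Two other Ramsey characterizations of periodicity have been obtained since \cite{DZ}. Wojcik and Zamboni \cite{WZ} proved that a word is periodic if and only if, for every finite coloring, it factors into blocks of one color. Ivan, Leader and Zamboni \cite{ILZ}, following partial results of Wojcik \cite{W}, proved that a word is ultimately periodic if and only if, for every finite coloring, one of its suffixes has a super monochromatic factorization. Their colorings are built from the given word, and do not control the other words of its subshift. Indeed, Nguyen Van Th\'e and Zamboni showed that over a finite alphabet, for every $x$ and $\varphi$, some word of $\Omega(x)$ has a $\varphi$-super monochromatic factorization (see \cite{W} for the proof and \cite{ILZ} for the attribution). For permuted products in general semigroups and groups we refer to \cite{GT,B}.

In Section 2 we determine exactly the words $x$ which satisfy the conclusion of \cite[Corollary 1]{DZ}: they are those for which $\Omega(x)$ contains a periodic word. A single coloring with two colors, the least possible number, serves for all the other words at once. In particular the answer to Question~\ref{q:ultra} is yes. In Section 3 we show that the answer to Question~\ref{q:cond} is also yes, and we strengthen the theorem of Nguyen Van Th\'e and Zamboni.

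We now fix the remaining notation. Positions in a word are numbered from $0$, and $w[i,j)$ is the factor of $w$ occupying positions $i,\ldots,j-1$. An infinite word is {\em recurrent} if each of its factors occurs infinitely often, and {\em uniformly recurrent} if each occurs with bounded gaps. If $\A$ is finite, then every $\Omega(x)$ contains a uniformly recurrent word \cite{F}.

A word $z\in\A^+$ is {\em primitive} if it is not a power of a shorter word. For an integer $r$, let $z^{(r)}$ be the {\em conjugate} of $z$ read cyclically from position $r \bmod |z|$. We fix a total order on $\A$ and compare words of equal length lexicographically. The following facts are standard \cite[Chapters 1 and 5]{L}.
\begin{enumerate}
\item[(F1)] Each $w\in\A^+$ can be written in a unique way as $z^e$ with $z$ primitive. We call $z$ the {\em root} and $e$ the {\em exponent} of $w$. Two words of $\A^+$ commute if and only if they have the same root.
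\item[(F2)] A primitive word $z$ has $|z|$ distinct conjugates, all primitive. Consequently, a prefix of $z^\omega$ which ends with $z$ is a power of $z$.
\item[(F3)] The least conjugate of a primitive word, called its {\em Lyndon conjugate}, is {\em unbordered}: no non-empty proper prefix of it is also a suffix.
\item[(F4)] Let $z,z'$ be primitive. If a word of length at least $|z|+|z'|$ is a suffix of a power of $z$ and of a power of $z'$, then $z=z'$. This is a form of the theorem of Fine and Wilf.
\end{enumerate}

We also use two theorems of Ramsey theory \cite{GRS}. By {\em Ramsey's theorem}, any finite coloring of the two-element subsets of $\nats$ is constant on the two-element subsets of some infinite set. By the {\em finite unions theorem}, for any finite coloring of the non-empty finite subsets of $\nats$ there are such subsets $F_0,F_1,\ldots$, with $\max F_n<\min F_{n+1}$, all of whose non-empty finite unions have the same color.

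\section{Main results}

Hindman's theorem produces ultra monochromatic sequences among the powers of one word. Our first theorem shows that, for a suitable coloring, there are no others.

\begin{thm}\label{rigid}
Let $(p,k)$ be $(2,3)$ or $(3,2)$. For every alphabet $\A$ there is a coloring $\varphi_p:\A^+\rightarrow\ints/p\ints$ with the following property. If $V_0,V_1,V_2,\ldots\in\A^+$ and $\varphi_p$ is constant on the permuted products of at most $k$ blocks, then all the $V_i$ are powers of one word.
\end{thm}

Before proving it we derive the characterization announced above.

\begin{thm}\label{char}
Let $\A$ be any alphabet and let $x\in\A^\omega$. The following are equivalent:
\begin{enumerate}
\item $\Omega(x)$ contains a periodic word, that is, all powers of some $u\in\A^+$ are factors of $x$.
\item For every finite coloring $\varphi$ of $\A^+$, some $y\in\Omega(x)$ has a $\varphi$-ultra monochromatic factorization.
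\item Some $y\in\Omega(x)$ has a $\varphi_2$-ultra monochromatic factorization.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Longrightarrow(2)$ is \cite[Theorem 4]{DZ}, and $(2)\Longrightarrow(3)$ is trivial. If $y=V_0V_1V_2\cdots$ is as in $(3)$, then by Theorem~\ref{rigid} all the $V_i$ are powers of one word $z$. So $y=z^\omega$, which gives $(1)$.
\end{proof}

\begin{cor}\label{cor:ur}
If $x$ is uniformly recurrent and not periodic, then no word of $\Omega(x)$ has a $\varphi_2$-ultra monochromatic factorization. Thus Question~\ref{q:ultra} has an affirmative answer.
\end{cor}

\begin{proof}
Otherwise all powers of some $u$ are factors of $x$. By uniform recurrence every prefix of $x$ then occurs in $u^\omega$, so $x$ has period $|u|$.
\end{proof}

We turn to the construction of $\varphi_p$. The idea is to mark one position of each primitive word, in a way compatible with conjugation, and to color the word by one base $p$ digit of this position. Passing from $uv$ to $vu$ moves the mark by $|u|$. For suitable $|u|$ this changes the digit, unless the mark lies inside $u$. The mark is placed so that this exception cannot always occur.

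Fix $(p,k)$ as in Theorem~\ref{rigid}, and let $\nu(n)$ be the exponent of $p$ in the positive integer $n$. For $d\geq1$ put
\[g(d)=s^2+3s-d,\qquad\text{where } s=\lfloor\sqrt d\rfloor .\]
Since $s^2\leq d\leq s^2+2s$, we have $s\leq g(d)\leq 3s$.

Let $z$ be primitive of length $d$. Its {\em mark} is the unique integer $\mu(z)$ such that $0\leq\mu(z)<d$ and
\[z^{(\mu(z)+g(d))}\ \text{ is the Lyndon conjugate of } z.\]
It follows that
\begin{equation}\label{eq:shift}
\mu(z^{(r)})\equiv\mu(z)-r \pmod d\qquad\text{for all } r\in\ints.
\end{equation}
For $z$ primitive and $e\geq1$ define, modulo $p$,
\[
\psi(z)=\left\lfloor\frac{\mu(z)}{p^{\nu(|z|)}}\right\rfloor,\qquad
\chi(e)=\begin{cases}\nu(e)&\text{if } p=2,\\ e/3^{\nu(e)}&\text{if } p=3,\end{cases}\qquad
\varphi_p(z^e)=\psi(z)+\chi(e).
\]
By (F1) this defines $\varphi_p$ on all of $\A^+$. The two colorings $\chi$ are classical in the theory of partition regularity (cf.\ \cite{GRS}).

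\begin{lemma}\label{rot}
Let $z$ be primitive, and let $0<r<|z|$ satisfy $\nu(r)=\nu(|z|)$. If $\mu(z)\geq r$, then $\psi(z^{(r)})\neq\psi(z)$. In particular, if $uv=z^e$ with $|u|=r$ and $\varphi_p(uv)=\varphi_p(vu)$, then $\mu(z)<|u|$.
\end{lemma}

\begin{proof}
If $\mu(z)\geq r$, then $\mu(z^{(r)})=\mu(z)-r$ by \eqref{eq:shift}. Hence $\psi(z)-\psi(z^{(r)})\equiv r/p^{\nu(r)}\not\equiv0\pmod p$. The second assertion follows since $vu=(z^{(r)})^e$.
\end{proof}

The next lemma explains the choice of $g$.

\begin{lemma}\label{mark}
Let $u,u',v\in\A^+$ satisfy $|u'|\geq3|u|$ and $|v|\geq2(|u'|+8)^2$. Suppose that $uv=z^e$ and $u'v=(z')^e$, where $z,z'$ are primitive and $e\in\{1,2\}$. Then $\mu(z)\geq|u|$ or $\mu(z')\geq|u'|$.
\end{lemma}

\begin{proof}
Put $d=|z|$, $d'=|z'|$ and $s=\lfloor\sqrt d\rfloor$. As $d\geq|v|/2$ and $d'-d=(|u'|-|u|)/e$, we have
\[s\geq|u'|+8\qquad\text{and}\qquad |u|\leq d'-d\leq|u'|.\]
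In particular $\lfloor\sqrt{d'}\rfloor\in\{s,s+1\}$. Write $z=ut$ and $z'=u't'$. The words $t$ and $t'$ are prefixes of $v$ of length at least $s^2-s\geq6(s+1)$.

Suppose that $\mu(z)<|u|$ and $\mu(z')<|u'|$. Put $P=\mu(z)+g(d)-|u|$ and $P'=\mu(z')+g(d')-|u'|$, so that
\[0<g(d)-|u|\leq P<g(d),\qquad 0<g(d')-|u'|\leq P'<g(d').\]
Both numbers are less than $3(s+1)$. The Lyndon conjugate of $z=ut$ starts at position $P$ of $t$, and that of $z'=u't'$ starts at position $P'$ of $t'$.

We claim that $P\neq P'$. If $\lfloor\sqrt{d'}\rfloor=s$, then
\[P'<g(d')=g(d)-(d'-d)\leq g(d)-|u|\leq P.\]
If $\lfloor\sqrt{d'}\rfloor=s+1$, then $g(d')=g(d)+2s+4-(d'-d)$, whence
\[P'\geq g(d)+2s+4-2|u'|>g(d)>P.\]

Let $P_0<P_1$ be the numbers $P,P'$ in increasing order, and put
\[\alpha=v[P_0,P_1),\qquad\beta=v[P_1,2P_1-P_0).\]
These words have the same length. Since $2P_1<6(s+1)$, this occurrence of $\alpha\beta$ lies inside both $t$ and $t'$. For one of $z,z'$ the least conjugate starts at $\alpha$, and so $\alpha\leq\beta$. For the other it starts at $\beta$, and so $\beta\leq\alpha$. Thus $\alpha=\beta$. But the Lyndon conjugate which starts at $\beta$ ends with $\alpha$, contradicting (F3).
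\end{proof}

The last lemma will provide products of exponent $1$ or $2$.

\begin{lemma}\label{pow}
Let $u,u',v\in\A^+$.
\begin{enumerate}
\item If $|v|\geq5\max(|u|,|u'|)$, and the exponents of $uv$ and $u'v$ are at least $2$ and at least $3$ respectively, then $uv$ and $u'v$ have the same root.
\item If $|v|\geq5|uu'|$ and $uu'\neq u'u$, then $uu'v$ or $u'uv$ is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(1)$ the lengths of the two roots add up to at most $(\frac12+\frac13)\cdot\frac65|v|=|v|$, so (F4) applies to $v$.

For $(2)$, suppose that neither word is primitive. If both have exponent $2$, then their roots are the same suffix of $v$. Otherwise their roots are equal by $(1)$. Having the same root and the same length, the two words are equal, and so $uu'=u'u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Assume that $\varphi_p$ is constant on the permuted products of at most $k$ of the blocks $V_0,V_1,\ldots$. This assumption is inherited by subsequences.

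\medskip\noindent{\em Step 1: infinitely many blocks have the same root.}
Suppose not. For the rest of this step we pass to a subsequence whose terms have pairwise distinct roots. No two of them commute.

First suppose that the lengths are bounded. Choose $k$ blocks $U_1,\ldots,U_k$ of the same length $m$, and write $U_1\cdots U_k=z^e$ with $z$ primitive of length $d$. Then $km=ed$. If $k$ divided $e$, every $U_j$ would be a power of $z$. Since $k$ is prime, it is therefore coprime to $e$ and divides $d$. Put $r=d/k$, so that $m=er$ and $\nu(r)=\nu(d)$.

The $k$ cyclic rearrangements of $U_1\cdots U_k$ are the words $(z^{(jer)})^e$ with $0\leq j<k$. Here $jer$ runs through all multiples of $r$ modulo $d$. These words have the same color, so $\psi(z^{(jr)})$ does not depend on $j\in\ints$. However, by \eqref{eq:shift} we have $\mu(z^{(jr)})\geq r$ for some $j$. Lemma~\ref{rot} then gives $\psi(z^{((j+1)r)})\neq\psi(z^{(jr)})$, a contradiction.

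So the lengths are unbounded. Passing to a subsequence, we may assume that $|V_{i+1}|\geq10|V_i|$ for all $i$. We may further assume that either $\nu(|V_i|)$ is strictly increasing, or $\nu(|V_i|)$ has a constant value $a$ and $|V_i|/p^a$ is constant modulo $p$. As $p$ does not divide $k$, in both cases
\begin{equation}\label{eq:val}
\nu(|V_{i_1}|+\cdots+|V_{i_k}|)=\nu(|V_{i_1}|)\qquad\text{whenever } i_1<\cdots<i_k.
\end{equation}

We claim that, possibly after passing to one more subsequence, there are indices $i<i'$ and a number $e\in\{1,2\}$ not divisible by $p$ with the following property:
\begin{itemize}
\item[$(*)$] there are arbitrarily long words $v$, each a permuted product of $k-1$ blocks with indices greater than $i'$, such that $V_iv$ and $V_{i'}v$ both have exponent $e$.
\end{itemize}

Let $(p,k)=(2,3)$. For $i\in\{0,1,2\}$ and $l\geq4$, Lemma~\ref{pow}(2) shows that $V_iV_3V_l$ or $V_3V_iV_l$ is primitive. The second word is conjugate to $V_iV_lV_3$. Thus $V_iv$ is primitive for some $v\in\{V_3V_l,V_lV_3\}$. For each $l$, two of the three values of $i$ share the same $v$, and one pair $i<i'$ occurs for infinitely many $l$. This gives $(*)$ with $e=1$.

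Let $(p,k)=(3,2)$. By Ramsey's theorem we may assume that the exponents of the words $V_iV_j$ with $i<j$ are all $1$, all $2$, or all at least $3$. In the first two cases $(*)$ holds with $i=0$, $i'=1$ and $v=V_l$, $l\geq2$. In the third case Lemma~\ref{pow}(1) shows that $V_0V_2$ and $V_1V_2$ have a common root $z$, and that $V_0V_3$, $V_1V_3$ and $V_2V_3$ have a common root $z'$. Both $|z|$ and $|z'|$ divide $|V_1|-|V_0|$. The prefix of $V_1$ of this length is then a power of both $z$ and $z'$, so $z=z'$. Now $V_2$ is a prefix of $z^\omega$ and ends with $z$, so it is a power of $z$ by (F2). Since $V_1V_2$ is a power of $z$, so is $V_1$. This contradicts the distinctness of the roots, and the claim is proved.

Put $u=V_i$ and $u'=V_{i'}$, and take $v$ as in $(*)$ with $|v|\geq2(|u'|+8)^2$. Write $uv=z^e$ and $u'v=(z')^e$. Then $|u|<|z|$, and $\nu(|z|)=\nu(|uv|)=\nu(|u|)$ by \eqref{eq:val} and the choice of $e$. The words $uv$ and $vu$ are permuted products of $k$ blocks, so they have the same color. Lemma~\ref{rot} gives $\mu(z)<|u|$. In the same way $\mu(z')<|u'|$. This contradicts Lemma~\ref{mark} and completes Step 1.

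\medskip
We return to the original sequence. By Step 1 there are a primitive word $z$ and an infinite set $J$ such that $V_j=z^{e_j}$ for $j\in J$.

\medskip\noindent{\em Step 2: the numbers $\nu(e_j)$, $j\in J$, are unbounded.}
Otherwise there are distinct $j,j'\in J$ with $\nu(e_j)=\nu(e_{j'})=a$ and $e_j\equiv e_{j'}\pmod{p^{a+2}}$. Then $e_j+e_{j'}\equiv2e_j\pmod{p^{a+2}}$. If $p=2$ we get $\chi(e_j+e_{j'})=\chi(e_j)+1$. If $p=3$ we get $\chi(e_j+e_{j'})=2\chi(e_j)$, where $\chi(e_j)\neq0$. In both cases $\varphi_p(V_jV_{j'})\neq\varphi_p(V_j)$, a contradiction.

\medskip\noindent{\em Step 3: every block is a power of $z$.}
Suppose that some block $u$ is not. By Step 2 we can choose $v=V_j$, with $j\in J$, arbitrarily long and such that $\nu(|v|)>\nu(|u|)$. Put $w=uv$. We take $v$ so long that
\[|w|/2+|z|\leq|v|\qquad\text{and}\qquad |u|+|z|\leq g(|w|)\leq|v|-|z|.\]
If $w$ were not primitive, the first inequality and (F4) would show that its root is $z$, and $u$ would be a power of $z$. So $w$ is primitive. Since $\nu(|w|)=\nu(|u|)$ and $\varphi_p(uv)=\varphi_p(vu)$, Lemma~\ref{rot} gives $\mu(w)<|u|$.

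The Lyndon conjugate of $w$ therefore starts at position $P=\mu(w)+g(|w|)-|u|$ of $v$, where $|z|\leq P\leq|v|-|z|$. It begins with $v[P,P+|z|)$ and ends with $v[P-|z|,P)$. These two words are equal because $v$ is a power of $z$. This contradicts (F3).
\end{proof}

Theorem~\ref{rigid} shows that, over any alphabet, a word has a $\varphi_2$-ultra monochromatic factorization if and only if it is periodic. Over an alphabet with at least two letters, no single finite coloring can do this for super monochromatic factorizations. To see this, apply the theorem of Nguyen Van Th\'e and Zamboni to a non-periodic uniformly recurrent binary word.

When $\A$ has at least two letters, the number of colors in the case $(p,k)=(2,3)$ is clearly optimal. By the pigeonhole principle, so is the number of blocks in the case $(p,k)=(3,2)$. We have not been able to decide whether both minima can be attained together. Our argument does not apply, because \eqref{eq:val} fails for $p=k=2$.

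\begin{question}
Is there a $2$-coloring of $\{0,1\}^+$ such that, whenever all the words $V_i$ and $V_iV_j$ with $i\neq j$ have the same color, the $V_i$ are powers of one word?
\end{question}

\section{Conditionally monochromatic factorizations}

By Theorem~\ref{char}, if $\Omega(x)$ has no periodic word then we cannot in general give all permuted products the same color. We now show that in precisely this case the unwanted products can be kept out of $\Fact(x)$. In the next lemma, the first case uses first occurrences as in the proof of \cite[Theorem 1]{DZ}. The second adapts the familiar argument which produces a periodic point from a synchronizing word.

\begin{lemma}\label{cuts}
Let $x\in\A^\omega$ be such that $\Omega(x)$ contains no periodic word. Then some suffix of $x$ has a factorization $V_0V_1V_2\cdots$ such that $V_iV_j\in\Fact(x)$ only if $j=i+1$.
\end{lemma}

\begin{proof}
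The word $x$ is not ultimately periodic, so its suffixes at different positions are different.

Suppose first that no suffix of $x$ is recurrent. Then each suffix has a prefix which occurs only finitely often in $x$. As the suffixes are different, a long enough prefix occurs only once in $x$. We may therefore write $x=V_0V_1V_2\cdots$ where each $V_i$ occurs exactly once in $x$. This factorization has the required property.

Now suppose that $x=U\tilde x$, where $\tilde x$ is recurrent and $U$ may be empty. Call $(a,b)\in\A^+\times\A^+$ a {\em cut} if $ab\in\Fact(\tilde x)$. Say that a cut $(a',b')$ {\em extends} $(a,b)$ if $a$ is a suffix of $a'$ and $b$ is a prefix of $b'$. We claim that any two cuts $(a,b)$ and $(c,d)$ have extensions $(a',b)$ and $(c,d')$ with $a'd'\notin\Fact(x)$.

By recurrence, $cdhab\in\Fact(\tilde x)$ for some word $h$. Put $W=dha$ and $d'=Wb$. Then $(c,d')$ is a cut extending $(c,d)$. Since $Wb\in\Fact(\tilde x)$ and $W^\omega\notin\Omega(x)$, there is a largest $n\geq1$ with $W^nb\in\Fact(\tilde x)$. Using recurrence again, choose a word $h'$ of length $|U|$ with $h'W^nb\in\Fact(\tilde x)$, and put $a'=h'W^n$. Then $(a',b)$ is a cut extending $(a,b)$. An occurrence of $a'd'=h'W^{n+1}b$ in $x$ would give an occurrence of $W^{n+1}b$ in $\tilde x$, contrary to the choice of $n$. This proves the claim.

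Start with any cut $\kappa_0$. Given $\kappa_i$, take two copies of it and apply the claim twice, exchanging their roles the second time. We obtain two extensions $(a_i,b_i)$ and $\kappa_{i+1}=(c,d)$ of $\kappa_i$ such that neither $a_id$ nor $cb_i$ is a factor of $x$. For $j>i$ the cut $(a_j,b_j)$ extends $\kappa_{i+1}$. Hence
\[a_ib_j\notin\Fact(x)\qquad\text{whenever } i\neq j.\]
By recurrence there are positions $n_0<n_1<\cdots$ such that, for all $i$,
\[\tilde x[n_i-|a_i|,n_i+|b_i|)=a_ib_i\qquad\text{and}\qquad n_{i+1}-n_i\geq\max(|b_i|,|a_{i+1}|).\]
The block $V_i=\tilde x[n_i,n_{i+1})$ begins with $b_i$ and ends with $a_{i+1}$. Thus $V_iV_j$ contains $a_{i+1}b_j$, and is not a factor of $x$ unless $j=i+1$.
\end{proof}

\begin{thm}\label{cond}
Let $\A$ be any alphabet, let $x\in\A^\omega$, and let $\varphi$ be a finite coloring of $\A^+$. There are a word $y\in\Omega(x)$, which is periodic or a suffix of $x$, and a factorization of $y$ such that $\varphi$ is constant on the permuted products belonging to $\Fact(x)$. In particular this factorization is $\varphi$-conditionally monochromatic, and Question~\ref{q:cond} has an affirmative answer.
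\end{thm}

\begin{proof}
If $\Omega(x)$ contains a periodic word, take a $\varphi$-ultra monochromatic factorization of that word.

Otherwise take $V_0,V_1,\ldots$ from Lemma~\ref{cuts}, and give the pair $\{i<j\}$ the color $\varphi(V_i\cdots V_{j-1})$. Ramsey's theorem provides $i_0<i_1<\cdots$ such that all consecutive products of the blocks $W_m=V_{i_m}\cdots V_{i_{m+1}-1}$ have the same color. The word $y=W_0W_1\cdots$ is a suffix of $x$. The product $W_mW_n$ contains $V_{i_{m+1}-1}V_{i_n}$, so it is a factor of $x$ only if $n=m+1$. Hence every permuted product of the $W_m$ which lies in $\Fact(x)$ is consecutive.
\end{proof}

The proof shows that if $x$ is uniformly recurrent and not periodic, then $y$ can always be taken to be a suffix of $x$. This is false for general $x$. Indeed, if $\Fact(x)=\{0,1\}^+$, then a conditionally monochromatic factorization of a suffix of $x$ is ultra monochromatic, and $\varphi_2$ allows none.

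If we use the whole subshift, we can control all increasing products as well. The proof refines the argument of \cite[Proposition 2]{W} for the theorem of Nguyen Van Th\'e and Zamboni. The suffix condition and the use of finite unions come from there. What we add is the exclusion of products in decreasing order.

\begin{thm}\label{both}
Suppose that $\Omega(x)$ contains a recurrent word, as it does whenever $\A$ is finite. Then for every finite coloring $\varphi$ of $\A^+$, some $y\in\Omega(x)$ has a factorization which is both $\varphi$-super monochromatic and $\varphi$-conditionally monochromatic.
\end{thm}

\begin{proof}
We may assume that $\Omega(x)$ contains no periodic word, since otherwise Theorem~\ref{char} applies. Let $\tilde x\in\Omega(x)$ be recurrent. We construct $u_0,u_1,\ldots\in\A^+$ such that, with $P_i=u_0\cdots u_i$, we have for all $i\geq0$
\[P_i\in\Fact(\tilde x),\qquad P_i\text{ is a suffix of }u_{i+1},\qquad u_{i+1}u_i\notin\Fact(\tilde x).\]
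Let $u_0$ be any factor of $\tilde x$, and let $P_{-1}$ be the empty word. Suppose that $u_0,\ldots,u_i$ have been chosen. Since $u_i^\omega\notin\Omega(x)$, there is a largest $n\geq0$ such that $Q=P_iu_i^n$ is a factor of $\tilde x$. As $P_{i-1}$ is a suffix of $u_i$, the word $P_i$ is a suffix of $u_iu_i$. So $Q$ ends with $P_i$, whatever the value of $n$. By recurrence, $P_ihQ\in\Fact(\tilde x)$ for some word $h$. The word $u_{i+1}=hQ$ meets all three requirements, the last because $Qu_i\notin\Fact(\tilde x)$.

Each $P_i$ is a suffix of $P_{i+1}$. For a non-empty finite set $F\subseteq\nats$, let $u_F$ be the increasing product of the $u_i$ with $i\in F$. By induction on the size of $F$, the word $u_F$ is a suffix of $P_{\max F}$, and hence a factor of $\tilde x$. Moreover, for $j>i$ the word $u_j$ ends with $u_{i+1}$, so that $u_ju_i\notin\Fact(\tilde x)$.

Apply the finite unions theorem to the coloring $F\mapsto\varphi(u_F)$, and let $F_0,F_1,\ldots$ be the resulting sets. Put $W_n=u_{F_n}$ and $y=W_0W_1\cdots$. The increasing products of the $W_n$ have the same color and are factors of $\tilde x$. In particular $\Fact(y)\subseteq\Fact(\tilde x)$, and $y\in\Omega(x)$. Any other permuted product contains $W_mW_n$ for some $m>n$. It then contains $u_{\max F_m}u_{\min F_n}$, and so is not a factor of $y$.
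\end{proof}

\end{document}
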